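\documentclass[aps,prd,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cR}{{\cal R}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\title{Multiple attractive gravity probe surfaces in Einstein-Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp mass bounds for charged attractive gravity probe surfaces with any number of connected components, without using the inverse mean curvature flow. Lee, Izumi, Shiromizu, Yoshino and Tomikawa derived an extremality bound $m\ge fq$ for a connected surface and conjectured it for multiple surfaces. We prove it on maximal slices of arbitrary orientable topology whenever $f<1$, which covers all original and refined probe surfaces. Equality holds only outside a single sphere in the super-extremal Reissner-Nordstr\"om solution. In contrast, the charged areal inequality is false for the total area of multiple surfaces, and we give two sharp replacements. For small surfaces in a slice without handles, it holds with the sum of the areal radii. For large surfaces, it holds with the radius defined by the capacity.
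\end{abstract}

\maketitle

\section{Introduction}

Cosmic censorship suggests that the mass of an isolated system limits the size and the charge of the black holes in it~\cite{Penrose}. On time-symmetric slices, the limit on the size is the Riemannian Penrose inequality~\cite{HI,Bray}. The limit on the charge is $m\ge q$~\cite{GHHP}, where $m$ is the Arnowitt-Deser-Misner (ADM) mass and $q$ is the magnitude of the total charge. For a connected horizon of areal radius $\cR$, both follow from $2m\ge\cR+q^2/\cR$~\cite{Jang,HI}. For multiple horizons this inequality can fail~\cite{WY}, although it remains true if $\cR\ge q$~\cite{KWY}. An extension of the latter result to general initial data with trapped boundary has recently been announced~\cite{OAI}.

Attractive gravity probe surfaces (AGPSs) were introduced to obtain such limits away from horizons~\cite{Izumi2021,Lee2022,Izumi2022}. In the absence of charge, their areal inequality is known for multiple components~\cite{Izumi2021,Izumi2022}. The charged case was studied by Lee, Izumi, Shiromizu, Yoshino and Tomikawa~\cite{Lee2024}. After the non-negative contributions of matter, gravitational waves and rotation are dropped, their inequalities take the form
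\begin{equation}
m\ge M(\cR):=\frac{\lambda}{2}\cR+\frac{1+b}{2}\frac{q^2}{\cR},
\label{areal}
\end{equation}
where the constants $\lambda$ and $b$ depend on the type of the surface. Minimizing over $\cR$ gives the extremality bound
\begin{equation}
m\ge fq,\qquad f:=\sqrt{\lambda(1+b)}.
\label{extremal}
\end{equation}
Their proof requires the whole slice to be foliated by spheres moving under the inverse mean curvature flow (IMCF). In particular, the surface must be connected. In Sec.~V of Ref.~\cite{Lee2024}, they conjectured that Eq.~\eqref{extremal} and its rigidity also hold for multiple AGPSs.

The proof in the neutral case extends the slice inward until a horizon appears. This cannot be done with a source-free Maxwell field when $m<q$, and the data saturating Eq.~\eqref{extremal} have $m<q$ if $f<1$. The spinorial theorem for charged manifolds with non-minimal boundary~\cite{Raulot} also concludes $m\ge q$, so that it does not cover these data either.

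In this paper, we prove the conjecture for $f<1$, with no assumption on a foliation or on the signs of the individual charges. We also show that Eq.~\eqref{areal} fails for the total area of multiple AGPSs, and we prove sharp versions of it in terms of the sum of the areal radii and of the capacity.

The closest earlier result in method is the neutral mass-capacity inequality of Bray and Miao~\cite{BM} and Miao~\cite{Miao}, which concerns a connected boundary in a slice without handles. We adapt Miao's gradient estimate, which builds on Refs.~\cite{Stern,MW}. We also use the $X$-ADM mass of Mantegazza and Oronzio~\cite{MO}, who extended the level set method to Laplacians with a drift, and its conformal treatment by McCormick~\cite{McCormick}. The main new ingredient is the equation $\Delta\theta+\sin\theta\,E\cdot D\theta=0$, whose solution converts the electric field into a suitable drift. A comparison argument then treats the components one at a time, and a covering argument removes the restriction on the topology.

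The paper is organized as follows. Section~\ref{setup} contains the setup and the basic formulas. In Sec.~\ref{types}, we reduce the five types of AGPSs to one integral condition. An auxiliary mass bound is derived in Sec.~\ref{aux}, and the inequalities for multiple AGPSs in Sec.~\ref{main}. Saturation and extremality are discussed in Sec.~\ref{sat}, and the counterexamples are given in Sec.~\ref{examples}. We close with a summary in Sec.~\ref{summary}.

\section{Setup and basic formulas}
\label{setup}

This section fixes our assumptions and collects the formulas needed later.

\subsection{Initial data and Maxwell field}

Let $(\Sigma,g)$ be a smooth, connected, orientable and complete three-dimensional manifold with one asymptotically flat end. Its boundary $\sigma_0$ is compact and has components $\sigma_1,\dots,\sigma_N$, with $N\ge1$. We write $D$ and $\Delta$ for the covariant derivative and the Laplacian of $g$, and $\cD$ for the covariant derivative on a surface. The unit normal $r^a$ of $\sigma_0$ points into $\Sigma$, the mean curvature is $k=D_ar^a$, and a subscript $r$ denotes a normal component. We say that $\Sigma$ has no handles if its first Betti number $b_1(\Sigma)$ vanishes.

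At infinity, we assume that $g_{ij}-\delta_{ij}=O(|x|^{-\tau})$ with $1/2<\tau<1$, that the electric and magnetic fields $E$ and $B$ are $O(|x|^{-2})$, and that the scalar curvature ${}^{(3)}R$ is integrable. Decay conditions are understood to include the corresponding decay of all derivatives. The field equations enter only through
\begin{equation}
{}^{(3)}R\ge2\left(|E|^2+|B|^2\right),\qquad D\cdot E=D\cdot B=0.
\label{energy}
\end{equation}
These hold on a maximal slice if the matter outside $\sigma_0$ is uncharged and has non-negative energy density.

Let $4\pi q_e$ and $4\pi q_m$ be the total fluxes of $E$ and $B$ through $\sigma_0$, and let $q:=(q_e^2+q_m^2)^{1/2}$. A constant duality rotation preserves all our assumptions, and we use it to set $q_e=q$ and $q_m=0$. We define
\begin{equation}
\|u\|_i^2:=\frac1{16\pi}\int_{\sigma_i}u^2dA,\qquad
\cR_i:=\sqrt{\frac{A(\sigma_i)}{4\pi}},\qquad
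\cR_{\rm sum}:=\sum_{i=1}^N\cR_i .
\end{equation}
The capacity $C_0$ of $\sigma_0$ is the infimum of $(4\pi)^{-1}\int_\Sigma|Du|^2dV$ over the functions $u$ that vanish on $\sigma_0$ and tend to $1$ at infinity.

\subsection{Curvature and mass with a drift}

By a drift we mean a Lipschitz vector field $X$ which is smooth off a finite union of smooth surfaces, and also smooth near the boundary and near infinity. We require that $X=O(|x|^{-2})$ and that its flux through large spheres has a limit. We set
\begin{equation}
R_X:={}^{(3)}R-4D\cdot X-2|X|^2,\qquad k_X:=k+2X_r,\qquad
m_X:=m-\frac1{4\pi}\oint_\infty X_rdA .
\label{defX}
\end{equation}
Up to the normalization of $X$, the last quantity is the $X$-ADM mass of Ref.~\cite{MO}. Inequalities for $R_X$ are meant almost everywhere. If $X$ is regarded as a one-form, the change $(g,X)\to(e^{2\psi}g,X-d\psi)$ acts as
\begin{equation}
R_X\to e^{-2\psi}R_X,\qquad k_X\to e^{-\psi}k_X .
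\label{gauge}
\end{equation}

The potential $\phi$ of $X$ and the constant $c_X>0$ are defined by
\begin{equation}
\Delta\phi+X\cdot D\phi=0,\qquad\phi|_{\sigma_0}=0,\qquad
\phi=1-\frac{c_X}{|x|}+O(|x|^{-1-\tau}).
\label{potential}
\end{equation}
To construct $\phi$, one solves Dirichlet problems on large compact domains. For $0<\epsilon<\tau$, the functions $|x|^{-1}\mp|x|^{-1-\epsilon}$ are a supersolution and a subsolution near infinity. They bound $1-\phi$ above and below by positive multiples of $|x|^{-1}$, and the expansion follows from the weighted elliptic estimates~\cite{Bartnik}. By the maximum principle, $\phi$ is unique, $0<\phi<1$ in the interior, and $r^aD_a\phi>0$ on $\sigma_0$. Since $X$ is Lipschitz, $\phi$ lies in $W^{3,s}_{\rm loc}$ for all finite $s$, and hence in $C^2$.

For a positive function $U$ on $[0,1]$, the drift $\tilde X=X+2D\ln U(\phi)$ satisfies
\begin{equation}
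R_{\tilde X}=R_X-8\frac{U''}{U}|D\phi|^2,\qquad
k_{\tilde X}=k_X+4\frac{U'(0)}{U(0)}|D\phi|,\qquad
m_{\tilde X}=m_X-2\frac{U'(1)}{U(1)}c_X .
\label{Urule}
\end{equation}
Its potential is $\int_0^\phi U^{-2}\big/\int_0^1U^{-2}$.

\subsection{Positivity of mass}

Suppose for the moment that there is no boundary and that $R_X\ge0$. We recall the conformal argument for $m_X\ge0$~\cite{McCormick}, to make clear that a Lipschitz drift suffices. It rests on the identity
\begin{equation}
|Du|^2+\frac18{}^{(3)}Ru^2=\Big|Du-\frac u2X\Big|^2+\frac18R_Xu^2+\frac12D\cdot(u^2X).
\label{square}
\end{equation}
A decaying solution of $8\Delta u={}^{(3)}Ru$ must satisfy $Du=uX/2$. Since $|X|$ is integrable along rays, it vanishes identically. The Fredholm alternative therefore gives a solution with $u\to1$. The same identity, applied to its negative part, shows that $u\ge0$, and then $u>0$ by the maximum principle.

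The metric $u^4g$ is scalar flat and has the mass $m-(2\pi)^{-1}\int(|Du|^2+{}^{(3)}Ru^2/8)dV$. This is at most $m_X$ by Eq.~\eqref{square}, and it is non-negative by the positive mass theorem~\cite{SY}. Thus we have the following.

\begin{lemma}[\cite{MO,McCormick}]
\label{pmt}
On a complete asymptotically flat manifold with one end and no boundary, $R_X\ge0$ implies $m_X\ge0$.
\end{lemma}

\section{Attractive gravity probe surfaces}
\label{types}

We now extract from the definitions of Refs.~\cite{Izumi2021,Lee2022,Izumi2022} the only property that our proof needs.

\subsection{Five types of surfaces}

The original AGPS (LAGPS-k), its variant LAGPS-r and the refined AGPS are defined by $k>0$ together with
\begin{equation}
r^aD_ak\ge\alpha k^2,\qquad
r^aD_ak\ge-(1-\gamma_L){}^{(2)}R,\qquad
{}^{(2)}R-2k\cD^2k^{-1}\ge\Big(2\alpha+\frac32\Big)k^2,
\label{defs}
\end{equation}
respectively. Here $\alpha>-1/2$, and we take $0<\gamma_L<3/2$. For a local foliation with lapse $\varphi$, the variation formula of the mean curvature and Eq.~\eqref{energy} give
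\begin{equation}
r^aD_ak\le\frac12{}^{(2)}R-\frac34k^2-E_r^2-B_r^2-\varphi^{-1}\cD^2\varphi .
\end{equation}
We integrate these relations over one component and use $\int u^{-1}\cD^2u\,dA\ge0$ for $u>0$. In each case $\int_{\sigma_i}{}^{(2)}R\,dA$ is positive, so that $\sigma_i$ is a sphere, and we arrive at a condition of the following form.

\begin{definition}
Let $0<\lambda<1$ and $b\ge0$. The surface $\sigma_0$ is of type $(\lambda,b)$ if every component $\sigma_i$ is a sphere and satisfies
\begin{equation}
\|k\|_i^2+b\left(\|2E_r\|_i^2+\|2B_r\|_i^2\right)\le1-\lambda .
\label{type}
\end{equation}
\end{definition}

The two transverse surfaces, TAGPS-k and TAGPS-r, have parameters $\beta>-1/2$ and $\gamma_T$. For a spherical component with $k>0$, it is shown in Sec.~IV\,B of Ref.~\cite{Lee2024} that they satisfy
\begin{align}
\int_{\sigma_i}\Big[\Big(\frac34+\beta\Big)k^2+E_r^2+B_r^2\Big]dA&\le4\pi+8\pi P,\\
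\int_{\sigma_i}\Big[\frac34k^2+E_r^2+B_r^2\Big]dA&\le4\pi(3-2\gamma_T)+8\pi P,
\end{align}
respectively. Here $P$ is an upper bound, common to all components, for the integral over $\sigma_i$ of the radial pressure of matter, gravitational waves and tangential electromagnetic fields. The resulting constants are
\begin{equation}
\begin{array}{l|c|c}
 &\lambda&b\\ \hline
\mbox{refined AGPS}&(2+4\alpha)/(3+4\alpha)&0\\
\mbox{LAGPS-k}&(2+4\alpha)/(3+4\alpha)&1/(3+4\alpha)\\
\mbox{LAGPS-r}&2\gamma_L/3&1/3\\
\mbox{TAGPS-k}&(2+4\beta-2P)/(3+4\beta)&1/(3+4\beta)\\
\mbox{TAGPS-r}&2(\gamma_T-P)/3&1/3
\end{array}
\label{table}
\end{equation}
provided $0<\lambda<1$. The constant $f$ of Eq.~\eqref{extremal} is less than $1$ for every refined AGPS and every LAGPS-k, and for an LAGPS-r if $\gamma_L<9/8$.

\subsection{Comparison spheres}

Suppose that $q>0$ and $f<1$, and define
\begin{equation}
\cR_*:=q\sqrt{\frac{1+b}{\lambda}},\qquad
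\cR_{\min}:=q\sqrt{\frac{b}{\lambda(1-\lambda)}} .
\end{equation}
The function $M(\cR)$ takes its minimum $fq$ at $\cR_*$. The condition $f<1$ is equivalent to $\cR_{\min}<\cR_*$, and $\cR_{\min}=0$ for the refined AGPS. For $\cR>\cR_{\min}$, we set
\begin{equation}
z:=\frac q\cR,\qquad w:=\sqrt{1-\lambda-bz^2}.
\label{zw}
\end{equation}
Since $bz^2<\lambda(1-\lambda)<(1-\lambda)/(1+b)$, we have
\begin{equation}
w>1-\lambda,\qquad w>bz .
\label{wbounds}
\end{equation}

Let $z<1+w$, as is automatic for $\cR\ge\cR_*$. In the static slice of the Reissner-Nordstr\"om solution with mass $M(\cR)$ and charge $q$, the sphere of areal radius $\cR$ then has a regular exterior. It has $k=2w/\cR$ and $E_r=z/\cR$, so that it saturates Eq.~\eqref{type}. We call it the comparison sphere. Its capacity is
\begin{equation}
C(\cR):=q\left[\ln\frac{1+w+z}{1+w-z}\right]^{-1},
\label{Cmodel}
\end{equation}
which increases with $\cR$.

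\section{Mass bound for multiple boundary components}
\label{aux}

The Maxwell field plays no role in this section. We assume that all $\sigma_i$ are spheres and that $X$ is a drift with
\begin{equation}
R_X\ge0,\qquad\|(k_X)_+\|_i\le\omega<1\quad(i=1,\dots,N),
\label{hypX}
\end{equation}
where $u_+:=\max(u,0)$. Our aim is to show $m_X\ge(1-\omega)c_X$.

\subsection{Filling in a component}

Consider a boundary sphere $\sigma_i$ with induced metric $h$ and $\|(k_X)_+\|_i<1$. Choose a smooth positive function $\ell>k_X$ with $\int\ell^2dA<16\pi$. Since $\int{}^{(2)}R\,dA=8\pi$, there is a function $\psi$ for which ${}^{(2)}R-2\cD^2\psi-\ell^2/2$ is a positive constant. The scalar curvature $\hat R$ of $\hat h:=e^{2\psi}h$ then satisfies $\hat R>\hat\ell^2/2$, where $\hat\ell:=e^{-\psi}\ell$.

On the cylinder $y\le0$ with metric $dy^2+\hat h$, take the drift $\frac12\eta(y)\hat\ell\,dy$. Here $\eta$ rises from $0$, far down the cylinder, to $1$ at $y=0$. If it rises slowly enough, then
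\begin{equation}
R_X=\hat R-2\eta'\hat\ell-\frac12\eta^2\hat\ell^2>0 .
\end{equation}
Where $\eta=0$, we close the cylinder with a ball of positive scalar curvature. This is possible because $\hat h=e^{2v}h_{S^2}$ is joined to the round metric $h_{S^2}$ by the positively curved metrics $e^{2sv}h_{S^2}$, $0\le s\le1$. One follows this path slowly and adds a round cap~\cite{GL}. Using Eq.~\eqref{gauge} with an extension of $-\psi$, we obtain a ball with $R_X>0$ whose boundary has the metric $h$ and $k_X=\ell$.

It remains to glue this ball to $\Sigma$. In Gaussian coordinates, write the metrics of the ball ($s\le0$) and of $\Sigma$ ($s\ge0$) as $ds^2+h_s^\mp$. Extend $h_s^+$ smoothly to $s<0$, and interpolate between $h_s^-$ and $h_s^+$ on $-\epsilon\le s\le0$ with a cutoff function of $s/\epsilon$. This gives a smooth metric. Since $h_s^+-h_s^-=O(s)$, the intrinsic and extrinsic curvatures of the surfaces $s={\rm const}$ are bounded uniformly in $\epsilon$.

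In this strip, we define $X$ by requiring its tangential part and $k+2X_s$ to be affine in $s$ and to match the given values at both ends. Then $X$ is Lipschitz and bounded uniformly in $\epsilon$. From ${}^{(3)}R={}^{(2)}R-2\partial_sk-k^2-k_{ab}k^{ab}$, we find
\begin{equation}
R_X=-2\partial_s(k+2X_s)+O(1)=\frac2\epsilon\left(\ell-k_X|_{\sigma_i}\right)+O(1),
\end{equation}
which is positive for small $\epsilon$. We have proved the following.

\begin{lemma}
\label{fill}
A boundary sphere with $\|(k_X)_+\|_i<1$ can be filled in with a ball, to which $g$ extends smoothly and $X$ extends as a drift with $R_X>0$.
\end{lemma}

Together, Lemmas~\ref{pmt} and \ref{fill} give a variant of Herzlich's positive mass theorem for manifolds with boundary~\cite{Herzlich}.

\subsection{Gradient estimate for one component}

Suppose in this subsection that $N=1$ and $b_1(\Sigma)=0$. We extend the estimate of Ref.~\cite{Miao} to the presence of a drift.

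By the maximum principle, every component of $\{\phi<s\}$ contains $\sigma_0$, and every component of $\{\phi>s\}$ is unbounded. Both sets are therefore connected. If a regular level set had two components, some loop would cross one of them exactly once, contrary to $b_1=0$. Hence every regular level set has $\int{}^{(2)}R\,dA\le8\pi$.\footnote{On a $C^2$ surface, ${}^{(2)}R$ is defined by the Gauss equation, and the Gauss-Bonnet theorem follows by $C^2$ approximation.} Almost every value of $\phi$ is regular. This follows from Sard's theorem, applied both where $\phi$ is smooth and to the $C^2$ restrictions of $\phi$ to the exceptional surfaces of $X$.

Let $a:=|D\phi|$. Where $a>0$, let $\nu:=D\phi/a$, and let $k$, $k_X$ and the traceless extrinsic curvature $\tilde k_{ab}$ refer to the level sets. Equation~\eqref{potential} reads $\nu\cdot Da=-(k+X_\nu)a$. Using this, the Bochner formula and the Gauss equation, we obtain
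\begin{align}
D\cdot(\nu\Delta\phi-Da)&=-akX_\nu-a\Big[|\cD\ln a|^2+\frac12\big({}^{(3)}R-{}^{(2)}R+\tilde k_{ab}\tilde k^{ab}\big)+\frac34k^2\Big],\\
D\cdot(2aX)&=2aD\cdot X+2X^\parallel\cdot\cD a-2aX_\nu(k+X_\nu),\\
D\cdot(aD\phi)&=-a^2k_X ,
\end{align}
where $X^\parallel$ is the tangential part of $X$. Thus the vector field
\begin{equation}
J:=\nu\Delta\phi-Da+2aX-\frac{3aD\phi}{1-\phi}
\end{equation}
satisfies $J_\nu=ak_X-3a^2/(1-\phi)$ and
\begin{align}
D\cdot J&=a\Big[W-\frac12R_X-\frac12\tilde k_{ab}\tilde k^{ab}-|\cD\ln a-X^\parallel|^2\Big]\le aW,\label{divJ}\\
W&:=\frac12{}^{(2)}R-\frac34\Big(k_X-\frac{2a}{1-\phi}\Big)^2 .
\end{align}

We integrate Eq.~\eqref{divJ} over $\{\phi\le s\}$, with $s$ close to $1$. To treat the critical points, multiply $J$ by $\eta(a/\epsilon)$, where $\eta$ is non-decreasing, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Since $J=-Da+O(a)$, we have $J\cdot Da\le{\rm const}\times a^2$. The term containing $\eta'$ is therefore bounded above by $O(\epsilon)$. Moreover, $W$ is bounded above on $\{\phi\le s\}$, because the Gauss equation gives ${}^{(2)}R\le k^2/2+{\rm const}$. We may thus let $\epsilon\to0$ and apply the coarea formula, with the result
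\begin{equation}
\int_{\phi=s}J_\nu dA-\int_{\sigma_0}J_\nu dA\le\int_0^sds'\int_{\phi=s'}WdA\le4\pi s .
\end{equation}
The first integral tends to zero as $s\to1$, since $J=O(|x|^{-3})$. Hence
\begin{equation}
3\int_{\sigma_0}a^2dA\le4\pi+\int_{\sigma_0}k_Xa\,dA .
\label{MW}
\end{equation}

Now apply Eq.~\eqref{MW} to the drift $\tilde X$ of Eq.~\eqref{Urule} with $U=1+\mu\phi$ and $\mu>0$. On $\sigma_0$, this replaces $a$ by $(1+\mu)a$ and $k_X$ by $k_X+4\mu a$. For $Y:=\|4a\|_1$, the Cauchy-Schwarz inequality gives
\begin{equation}
(1+\mu)(3-\mu)Y^2-4(1+\mu)\omega Y-4\le0 .
\end{equation}
At $\mu=\mu_0:=(1-\omega)/(1+\omega)$, the roots of the left-hand side are $1+\omega$ and $-(1+\omega)/(1+2\omega)$. We conclude that $Y\le1+\omega$.

\subsection{Multiple components}
\label{multi}

Let $N$ be arbitrary, and still assume $b_1(\Sigma)=0$. Fix $i$, fill in all the other components by Lemma~\ref{fill}, and let $\phi_i$ be the potential on the resulting manifold. The preceding estimate applies to $\phi_i$.

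On $\Sigma$, the functions $\phi$ and $\phi_i$ solve the same equation and agree on $\sigma_i$ and at infinity, while $\phi_i>0=\phi$ on the other components. Therefore $\phi\le\phi_i$, which gives $|D\phi|\le|D\phi_i|$ on $\sigma_i$. It follows that
\begin{equation}
\big\|4|D\phi|\big\|_i\le1+\omega\qquad(i=1,\dots,N).
\label{grad}
\end{equation}
If $N\ge2$, all these inequalities are strict by the Hopf lemma.

We again take $U=1+\mu\phi$, a step which for $X=0$ is used in Refs.~\cite{Bray,HM}. For $0<\mu<\mu_0$, Eqs.~\eqref{Urule} and \eqref{grad} give
\begin{equation}
R_{\tilde X}\ge0,\qquad\|(k_{\tilde X})_+\|_i\le\omega+\mu(1+\omega)<1 .
\end{equation}
Hence all components can be filled in for the drift $\tilde X$, and Lemma~\ref{pmt} yields $m_X\ge2\mu c_X/(1+\mu)$. Letting $\mu\to\mu_0$, we obtain
\begin{equation}
m_X\ge(1-\omega)c_X .
\label{masscap}
\end{equation}
If $N\ge2$, we can take $\mu$ slightly larger than $\mu_0$, so that Eq.~\eqref{masscap} is strict.

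\subsection{Slices with handles}

Suppose that $b_1(\Sigma)>0$. We show that Eq.~\eqref{masscap} holds strictly, by applying Sec.~\ref{multi} to large pieces of a covering space.

{\it Step 1: the covering.} Choose $s_0<s_1<1$ so that $\{\phi\ge s_0\}$ lies where $X$ is smooth and is foliated by regular level spheres with $k_X>0$. Let $S:=\{\phi=s_1\}$ and $\Sigma_c:=\{\phi\le s_1\}$. With respect to the normal pointing into $\Sigma_c$, the sphere $S$ has $k_X<0$. We can therefore fill in $S$ and all $\sigma_i$ to obtain a closed manifold $Z$, on which $R_X\ge0$ and $R_X\not\equiv0$.

By Eq.~\eqref{square}, the conformal Laplacian of $Z$ is positive. Let $\bar u>0$ be its first eigenfunction, and set $\bar g:=\bar u^4g$ and $\bar X:=2D\ln\bar u$. Then $\bar g$ has positive scalar curvature. By Eq.~\eqref{gauge}, $R_{\bar X}>0$, and $k_{\bar X}=0$ on every $\bar g$-minimal surface.

Minimize the $\bar g$-area in an integral homology class that has nonzero intersection with some loop. The minimizer consists of embedded stable minimal spheres~\cite{SY2}, at least one of which is non-separating. Cutting along this sphere lowers $b_1$ by one. We repeat the process, with the minimal boundary as a barrier, until we reach a connected manifold $Z'$ with $b_1(Z')=0$ bounded by minimal spheres. Copies of $Z'$, glued along these spheres in the pattern of an infinite tree, form a regular covering $\tilde Z$ of $Z$. Any connected union of finitely many copies has $b_1=0$.

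The balls added to $\Sigma_c$ lift to disjoint balls $B_0,B_1,\dots$ in $\tilde Z$. We label them so that $\hat S:=\partial B_0$ is a lift of $S$. Remove $B_0$, attach the original end $\{\phi\ge s_1\}$ along $\hat S$, and let $\hat A$ be the adjacent lift of $\{s_0\le\phi\le s_1\}$. Removing all the other balls as well gives a connected manifold $\Sigma_\infty$. We use the same symbols for functions and vector fields and for their lifts.

{\it Step 2: finite pieces.} For large $n$, let $U_n(\phi):=1-(\phi-s_0)^2/n$. Define $X_n^0:=X+2D\ln U_n(\phi)$ on $\hat A$ and on the end, and $X_n^0:=X$ elsewhere. By Eq.~\eqref{Urule}, $R_{X_n^0}$ is non-negative and has a positive lower bound on $\hat A$. Let $\zeta$ be a smooth cutoff which vanishes on the end and near $\hat S$, and equals $1$ outside $\hat A$ and the end. We set
\begin{equation}
X_n:=X_n^0+\zeta\eta\,(\bar X-X_n^0),\qquad\eta:=\exp[-\epsilon F(d-L)] .
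\end{equation}
Here $d\ge0$ is a smooth proper function on $\tilde Z$ with $|Dd|\le1$. The smooth function $F\ge0$ vanishes on $[0,\infty)$, diverges at $-\infty$ and has $|F'|\le1$.

Outside $\hat A$ and the end, the convexity of $|X|^2$ and $|D\eta|\le\epsilon\eta$ give
\begin{equation}
R_{X_n}\ge(1-\eta)R_X+\eta\left(R_{\bar X}-4\epsilon|\bar X-X|\right).
\end{equation}
Since $Z$ is compact, this is non-negative for a fixed small $\epsilon$. As $L\to\infty$, $\eta$ tends to zero in $C^1$ on compact sets. We choose $L$, depending on $n$, so large that $R_{X_n}\ge0$ on $\hat A$, that $\eta\le1/n$ on $\{d\le n\}$, and that $\|(k_{X_n})_+\|\le\omega+1/n$ on $\partial B_1,\dots,\partial B_n$.

Take a finite connected union of copies of $Z'$ whose interior contains $\{d\le L\}$, $\hat A$ and $B_0,\dots,B_n$. Remove these balls, attach the end along $\hat S$, and call the result $\Sigma_n$. Its remaining boundary spheres have $k_{X_n}=k_{\bar X}=0$. Since $b_1(\Sigma_n)=0$, Sec.~\ref{multi} gives
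\begin{equation}
m_{X_n}\ge\Big(1-\omega-\frac1n\Big)c_{X_n},
\label{massn}
\end{equation}
and $m_{X_n}\to m_X$ by Eq.~\eqref{Urule}.

{\it Step 3: the limit.} By elliptic estimates up to the boundary, a subsequence of the potentials $\phi_n$ of $X_n$ converges in $C^1$ on compact subsets of $\Sigma_\infty$. The limit satisfies $\Delta\phi_\infty+X\cdot D\phi_\infty=0$ and $0\le\phi_\infty\le1$, and it vanishes on $\partial\Sigma_\infty$.

On the end, $\Psi_n:=\int_\phi^1U_n^{-2}$ solves the same equation as $1-\phi_n$, and $\Psi_n/(1-\phi)\to1$ uniformly. By the maximum principle, $(1-\phi_n)/\Psi_n$ lies between its extreme values on $\hat S$. Thus $\phi_\infty\to1$ in the end, and along the subsequence
\begin{equation}
\liminf c_{X_n}\ge c_X\min_{\hat S}\frac{1-\phi_\infty}{1-\phi}.
\label{climit}
\end{equation}

The difference $v:=\phi_\infty-\phi$ is a bounded solution which tends to zero in the end. It vanishes on the lifts of $\sigma_0$ and is negative on the lifts of $S$ other than $\hat S$. Suppose that $\sup v>0$. The supremum cannot be attained, so that a maximizing sequence diverges in $\tilde Z$. Move this sequence into a compact set by deck transformations, and pass to a limit of the translates of $v$. The limit is a solution on the connected preimage of $\Sigma_c$, is non-positive on its boundary, and attains a positive maximum. This contradicts the strong maximum principle.

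Hence $v\le0$, and the strong maximum principle gives $v<0$ on $\hat S$. Equations~\eqref{massn} and \eqref{climit} now yield $m_X>(1-\omega)c_X$.

\subsection{Case of equality}

Suppose that $X$ is smooth and that equality holds in Eq.~\eqref{masscap}. We have seen that this requires $N=1$ and $b_1(\Sigma)=0$. Assume that $R_X>0$ on a closed interior ball, and let $\zeta\ge0$ be a nonzero smooth function supported there. For small $\epsilon>0$, the drift $X':=X-\epsilon\zeta D\phi$ satisfies Eq.~\eqref{hypX} and has $m_{X'}=m_X$. In addition,
\begin{equation}
\Delta\phi+X'\cdot D\phi=-\epsilon\zeta|D\phi|^2,
\end{equation}
and the right-hand side is not identically zero, by unique continuation. The potential of $X'$ is therefore strictly less than $\phi$ in the interior. On the end, their difference is at least a positive multiple of $1-\phi$, so that $c_{X'}>c_X$. This contradicts Eq.~\eqref{masscap} for $X'$. The results of this section are summarized as follows.

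\begin{proposition}
\label{prop}
Let all components of $\sigma_0$ be spheres, and let $X$ be a drift satisfying Eq.~\eqref{hypX}. Then $m_X\ge(1-\omega)c_X$. If $X$ is smooth and equality holds, then $N=1$, $b_1(\Sigma)=0$ and $R_X\equiv0$. Moreover, Eq.~\eqref{grad} holds whenever $b_1(\Sigma)=0$.
\end{proposition}

\section{Inequalities for multiple surfaces}
\label{main}

We return to the Einstein-Maxwell system. Let $\sigma_0$ be of type $(\lambda,b)$, with $f<1$ and $q>0$. We fix any number $\cR>\cR_{\min}$, with $z$ and $w$ as in Eq.~\eqref{zw}, and construct a drift adapted to it.

\subsection{Choice of constants}

Define $\theta_0\in[0,\pi/2)$, $\omega$, $\delta\in(0,\pi)$ and $\theta_1$ by
\begin{equation}
\sin\theta_0=\frac{bz}{w},\qquad
\omega=w+z\sin\theta_0=\frac{1-\lambda}{w},\qquad
\tan\frac\delta2=\frac{z\cos\theta_0}{1+\omega},\qquad
\theta_1=\theta_0+\delta .
\label{angles}
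\end{equation}
By Eq.~\eqref{wbounds}, $\theta_0$ is well defined and $0<\omega<1$. For the refined AGPS, we simply have $\theta_0=0$ and $\omega=w=(3+4\alpha)^{-1/2}$.

The number $1+\omega+iz\cos\theta_0=1+w+ize^{-i\theta_0}$ has the argument $\delta/2$ and the squared modulus
\begin{equation}
\Gamma:=(1+w)^2+2(1+w)z\sin\theta_0+z^2=1-w^2+z^2+2(1+w)\omega .
\end{equation}
Hence $\Gamma\sin\delta=2(1+\omega)z\cos\theta_0$ and $\Gamma e^{i\theta_1}=e^{i\theta_0}(1+w+ize^{-i\theta_0})^2$. The latter gives
\begin{equation}
\Gamma\cos\theta_1=\left[(1+w)^2-z^2\right]\cos\theta_0,\qquad
\Gamma(1\pm\sin\theta_1)=(1+w\pm z)^2(1\pm\sin\theta_0).
\label{trig}
\end{equation}
Using also $1-w^2+z^2=\lambda+(1+b)z^2$ and $\omega^2+z^2\cos^2\theta_0=1-\lambda+(1+b)z^2$, we find
\begin{align}
\frac{\cos\theta_0-\omega\cos\theta_1}{\sin\delta}&=\frac{1-w^2+z^2}{2z}=\frac{M(\cR)}q,\label{id1}\\
\frac{\cos\delta-\omega}{\sin\delta}&=\frac{1-\omega^2-z^2\cos^2\theta_0}{2z\cos\theta_0}
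=\frac{\lambda}{2z\cos\theta_0}\Big(1-\frac{\cR_*^2}{\cR^2}\Big).\label{id2}
\end{align}

\subsection{Drift associated with the electric field}

Consider the boundary value problem
\begin{equation}
\Delta\theta+\sin\theta\,E\cdot D\theta=0,\qquad\theta|_{\sigma_0}=\theta_0,\qquad\theta\to\theta_1\ \mbox{at infinity}.
\label{theta}
\end{equation}
We first solve it inside a large sphere, with the value $\theta_1$ on that sphere. For continuous $u$, the linear problem with $\sin\theta$ replaced by $\sin u$ has a unique solution. It takes values in $[\theta_0,\theta_1]$ and has $W^{2,s}$ bounds independent of $u$ for every finite $s$. The Schauder fixed point theorem thus gives a solution of the nonlinear problem. Since $|\sin\theta\,E|\le|E|$, the barriers used for Eq.~\eqref{potential} apply as the sphere goes to infinity. We obtain a smooth solution on $\Sigma$ with
\begin{equation}
\theta_0\le\theta<\theta_1,\qquad\theta=\theta_1-\frac p{|x|}+O(|x|^{-1-\tau}),\qquad p>0 .
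\end{equation}

We now define
\begin{equation}
X:=\sin\theta\,E-t\,D\theta,\qquad t:=\tan\frac{\theta-\theta_0}2 .
\label{drift}
\end{equation}
From Eq.~\eqref{theta} and $D\cdot E=0$, we have
\begin{align}
D\cdot X&=(\cos\theta+t\sin\theta)E\cdot D\theta-\frac12(1+t^2)|D\theta|^2,\\
|X|^2&=\sin^2\theta\,|E|^2-2t\sin\theta\,E\cdot D\theta+t^2|D\theta|^2 .
\end{align}
These combine into a perfect square,
\begin{equation}
R_X={}^{(3)}R-2|E|^2+2\left|D\theta-\cos\theta\,E\right|^2\ge0 .
\label{RX}
\end{equation}
On $\sigma_0$, we have $wk_X=wk+2bzE_r$. The Cauchy-Schwarz inequality and Eq.~\eqref{type} give
\begin{equation}
\|k_X\|_i^2\le\frac{w^2+bz^2}{w^2}\left(\|k\|_i^2+b\|2E_r\|_i^2\right)\le\omega^2 .
\label{kX}
\end{equation}
Thus Proposition~\ref{prop} applies. The potential of $X$ is known explicitly, because
\begin{equation}
\Delta t+X\cdot Dt=\frac12(1+t^2)\left(\Delta\theta+\sin\theta\,E\cdot D\theta\right)=0 .
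\end{equation}
Therefore
\begin{equation}
\phi=\frac t{\tan(\delta/2)},\qquad c_X=\frac p{\sin\delta},\qquad
m_X=m-q\sin\theta_1+p\tan\frac\delta2 .
\label{explicit}
\end{equation}
The inequality $m_X\ge(1-\omega)c_X$ becomes $m\ge q\sin\theta_1+p(\cos\delta-\omega)/\sin\delta$. By Eqs.~\eqref{id1} and \eqref{id2}, this is
\begin{equation}
m\ge M(\cR)+\frac{\lambda}{2z\cos\theta_0}\Big(1-\frac{\cR_*^2}{\cR^2}\Big)\left(p-q\cos\theta_1\right).
\label{master}
\end{equation}

\subsection{Estimates of the remainder}

The last term of Eq.~\eqref{master} vanishes for $\cR=\cR_*$. For other values of $\cR$, we control its sign through the divergence form of Eq.~\eqref{theta},
\begin{equation}
D\cdot(D\theta-\cos\theta\,E)=0 .
\label{divform}
\end{equation}

First, suppose that $b_1(\Sigma)=0$. Equation~\eqref{grad} and the Cauchy-Schwarz inequality give $\int_{\sigma_i}|D\phi|dA\le2\pi(1+\omega)\cR_i$. Since $|D\theta|=2\tan(\delta/2)|D\phi|$ on $\sigma_0$, the integral of Eq.~\eqref{divform} yields
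\begin{equation}
p-q\cos\theta_1=\frac1{4\pi}\int_{\sigma_0}|D\theta|dA-q\cos\theta_0\le z\cos\theta_0\,(\cR_{\rm sum}-\cR).
\label{upper}
\end{equation}

Next, suppose that $\cR>\cR_*$, with no restriction on the topology. Then $z<1$, and Eq.~\eqref{trig} shows that $\theta_1<\pi/2$. The function $\xi:=\int_{\theta_0}^\theta\sec\theta'\,d\theta'$ vanishes on $\sigma_0$. By Eqs.~\eqref{trig} and \eqref{Cmodel}, it tends to $\xi_1:=q/C(\cR)$ at infinity. From Eq.~\eqref{divform}, we have
\begin{equation}
D\cdot\left[(\tan\theta-\tan\theta_0)(D\theta-\cos\theta\,E)+\xi E\right]=|D\xi|^2 .
\end{equation}
The vector field in the brackets vanishes on $\sigma_0$, and $\int_\Sigma|D\xi|^2dV\ge4\pi\xi_1^2C_0$. Hence
\begin{equation}
(\tan\theta_1-\tan\theta_0)(p-q\cos\theta_1)\ge\xi_1^2\left[C_0-C(\cR)\right].
\label{lower}
\end{equation}

Inserting Eqs.~\eqref{upper} and \eqref{lower} into Eq.~\eqref{master}, we arrive at our main theorem.

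\begin{theorem}
\label{thm}
Let $(\Sigma,g,E,B)$ be orientable asymptotically flat data as in Sec.~\ref{setup}, satisfying Eq.~\eqref{energy} and having total charge $q>0$. Let the boundary $\sigma_0$ have any number of components and be of type $(\lambda,b)$ with $\lambda(1+b)<1$. Then
\begin{equation}
m\ge\frac\lambda2\cR+\frac{1+b}2\frac{q^2}{\cR}
\label{result}
\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item[(i)] $\cR=\cR_*$;
\item[(ii)] $\cR_{\min}<\cR<\cR_*$, $\cR_{\rm sum}\le\cR$ and $b_1(\Sigma)=0$;
\item[(iii)] $\cR>\cR_*$ and $C_0\ge C(\cR)$.
\end{enumerate}
\end{theorem}

For a refined AGPS in a slice without handles, case (ii) gives
\begin{equation}
m\ge\frac{1+2\alpha}{3+4\alpha}\cR_{\rm sum}+\frac{q^2}{2\cR_{\rm sum}}\qquad\mbox{if}\quad\cR_{\rm sum}\le\cR_* .
\end{equation}
For $N=1$, this is Eq.~\eqref{areal} in that range, now free of any assumption on the IMCF. For a refined AGPS in any slice, case (iii) gives, with $w=(3+4\alpha)^{-1/2}$,
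\begin{equation}
m\ge q\,\frac{\cosh(q/C_0)-w}{\sinh(q/C_0)}\qquad\mbox{if}\quad\cosh\frac q{C_0}\le\frac1w .
\end{equation}
When $q=0$, Proposition~\ref{prop} with $X=0$ gives $m\ge(1-\sqrt{1-\lambda})C_0>0$ for every type.

\section{Conditions for saturation and extremality}
\label{sat}

To determine the case of equality, we use the following theorem of Miao (Theorem 7.4 of Ref.~\cite{Miao}). Let $\Sigma$ be orientable and asymptotically flat, with ${}^{(3)}R\ge0$, connected boundary and $H_2(\Sigma,\sigma_0)=0$. Then $m\ge(1-\|k\|_1)C_0$. Equality holds only if $\Sigma$ is the exterior of a rotationally symmetric sphere with $k\ge0$ in a spatial Schwarzschild manifold. By duality, the homological assumption is equivalent to $b_1(\Sigma)=0$.

Suppose that equality holds in Eq.~\eqref{result} in one of the three cases. The last term of Eq.~\eqref{master} is non-negative, so that $m_X=(1-\omega)c_X$. Proposition~\ref{prop} and Eq.~\eqref{RX} then give
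\begin{equation}
N=1,\qquad b_1(\Sigma)=0,\qquad{}^{(3)}R=2|E|^2,\qquad B=0,\qquad D\theta=\cos\theta\,E .
\end{equation}
We also have $\theta_1<\pi/2$. In case (ii) this follows from $0<p\le q\cos\theta_1$, and in the other cases from $z<1$. Consequently,
\begin{equation}
X=(\tan\theta-t)D\theta=2D\ln u
\end{equation}
for a positive function $u(\theta)$ with $u(\theta_1)=1$.

The metric $u^4g$ is scalar flat and has the mass $m_X$. The function $\phi$ is harmonic for it, and the capacity of its boundary is $c_X$. By Eqs.~\eqref{gauge} and \eqref{kX}, the norm of its boundary mean curvature is $\|k_X\|_1\le\omega$. Miao's theorem shows that this norm equals $\omega$ and that $u^4g$ is a Schwarzschild exterior. Hence $\phi$ is spherically symmetric, and so are $\theta$, $u$, $g$ and $E$. Together with ${}^{(3)}R=2|E|^2$, this identifies the data as a part of the static Reissner-Nordstr\"om slice.

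It remains to locate the boundary. In the Schwarzschild exterior, Eq.~\eqref{grad} is an equality, and its left-hand side is conformally invariant. Thus $2\cR_1|D\phi|=1+\omega$ on $\sigma_0$, and
\begin{equation}
\frac q{\cR_1^2}=E_r=\frac{2\tan(\delta/2)|D\phi|}{\cos\theta_0}=\frac z{\cR_1}.
\end{equation}
This gives $\cR_1=\cR$, and then $k=k_X-2E_r\sin\theta_0=2w/\cR$. Therefore $\sigma_0$ is the comparison sphere. The converse is immediate, and we have the following.

\begin{theorem}
\label{rigid}
In each case of Theorem~\ref{thm}, equality holds if and only if, up to a duality rotation, $(\Sigma,g,E,B)$ is the Reissner-Nordstr\"om exterior of the comparison sphere of radius $\cR$. In particular, the inequality is strict for $N\ge2$.
\end{theorem}

On a maximal slice, ${}^{(3)}R=2|E|^2$ also forces the extrinsic curvature of $\Sigma$ and the matter density to vanish. Since $M(\cR_*)=fq$, case (i) and Eq.~\eqref{table} give the statement conjectured in Ref.~\cite{Lee2024}.

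\begin{theorem}
\label{conj}
Let $(\Sigma,g,E,B)$ be orientable asymptotically flat data as in Sec.~\ref{setup}, satisfying Eq.~\eqref{energy}, whose boundary has any number of components. If all components are refined AGPSs with parameter $\alpha$, all are LAGPS-k with parameter $\alpha$, or all are LAGPS-r with parameter $0<\gamma_L<9/8$, then
\begin{equation}
m\ge\sqrt{\frac{2+4\alpha}{3+4\alpha}}\,q,\qquad
m\ge\frac{2\sqrt{2(1+\alpha)(1+2\alpha)}}{3+4\alpha}\,q,\qquad
m\ge\frac{2\sqrt{2\gamma_L}}3\,q,
\end{equation}
respectively. Equality holds if and only if the data are the exterior of the sphere of areal radius $m/\lambda$ in the static slice of the super-extremal Reissner-Nordstr\"om solution with $m=fq$.
\end{theorem}

The same conclusion holds for the two transverse types with the constants of Eq.~\eqref{table}, provided $f<1$. If $f\ge1$, we can lower $\lambda$ and take a limit to obtain $m\ge q$.

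Theorem~\ref{thm} also restricts the size of multiple AGPSs from both sides. For $q>0$, the roots of $M(\cR)=m$ are $\cR_\pm=(m\pm\sqrt{m^2-f^2q^2})/\lambda$. Since $M(\cR)>m$ outside $[\cR_-,\cR_+]$, cases (iii) and (ii) imply
\begin{equation}
C_0\le C(\cR_+),\qquad\cR_{\rm sum}\ge\cR_- ,
\end{equation}
where the second inequality requires $b_1(\Sigma)=0$ and $\cR_->\cR_{\min}$.

\section{Widely separated surfaces}
\label{examples}

We now show that the constants cannot be improved for any fixed $N$, and that the total area cannot be used in Eq.~\eqref{areal}. The mechanism of the latter is the one found by Weinstein and Yamada for horizons~\cite{WY}. We use the Brill-Lindquist data~\cite{BL},
\begin{equation}
g=(\chi_+\chi_-)^2|dx|^2,\qquad E=D\ln\frac{\chi_-}{\chi_+},\qquad
\chi_\pm=1+\sum_{j=1}^N\frac{a_\pm}{|x-x_j|}.
\end{equation}
Where $\chi_\pm>0$, they satisfy ${}^{(3)}R=2|E|^2$ and $D\cdot E=0$. Their mass and charge are $m=N(a_++a_-)$ and $q=N(a_+-a_-)$. A single center gives the Reissner-Nordstr\"om slice.

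Fix one of the three definitions in Eq.~\eqref{defs} with $f<1$, a charge $q>0$, and a radius $\cR>\cR_{\min}$ with $z<1+w$. Take the comparison sphere with charge $q/N$ and radius $\cR/N$, but for a slightly larger value of $\alpha$ or $\gamma_L$. With the foliation by concentric spheres, it satisfies the defining inequality strictly for the original value. Let $a_\pm$ be the constants of this solution, and remove a ball of the corresponding coordinate radius around each $x_j$.

As the distances between the centers diverge, the data near each boundary sphere converge smoothly to those of a single center, and $\chi_\pm>0$ outside the balls. The boundary is therefore an AGPS with the original parameter. Letting the larger parameter approach the original one, we obtain a sequence with
\begin{equation}
m\to M(\cR),\qquad\cR_{\rm sum}\to\cR,\qquad
\cR_A:=\sqrt{\frac{A(\sigma_0)}{4\pi}}\to\frac{\cR}{\sqrt N}.
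\end{equation}
For $\cR=\cR_*$, we have $m\to fq$, whereas $M(\cR_A)\to fq(N^{1/2}+N^{-1/2})/2$. This proves the following.

\begin{theorem}
For the refined AGPS, the LAGPS-k and the LAGPS-r with $f<1$, cases (i) and (ii) of Theorem~\ref{thm} are sharp for every fixed $N$. For every $N\ge2$, there are time-symmetric electrovacuum data bounded by $N$ such surfaces for which $m<M(\cR_A)$.
\end{theorem}

The same data show that Eq.~\eqref{extremal} cannot be extended to $f>1$. Consider an LAGPS-r with $9/8<\gamma_L<6/5$. The comparison sphere of radius $\cR_*$ still exists, with $z^2=\gamma_L/2$ and $w^2=1-5\gamma_L/6$, and now $a_->0$. Take two centers at a coordinate distance $d$. After a constant rescaling of the coordinates, the data near each center differ by $O(d^{-2})$ from the Reissner-Nordstr\"om slice with
\begin{equation}
q_1=a_+-a_-,\qquad m_1=a_++a_-+\frac{2a_+a_-}{d}.
\end{equation}
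An increase of $\gamma_L$ by $O(d^{-2})$ absorbs this error, so that we can arrange $m_1/q_1=f+O(d^{-2})$. Then
\begin{equation}
\frac mq=f-\frac{2a_+a_-}{q_1d}+O(d^{-2})<f
\end{equation}
for large $d$. The violation comes from the binding energy of the two sub-extremal bodies.

\section{Summary and discussion}
\label{summary}

We have proved the extremality bound and its rigidity for multiple AGPSs whenever $f<1$. This includes all original and refined AGPSs, and the bound can fail for $f>1$. The proof uses only the integral condition~\eqref{type} on each component. It needs no foliation, no outer-minimizing property and no restriction on the topology of the orientable slice.

The charged areal inequality does not extend to multiple AGPSs in terms of the total area. Theorem~\ref{thm} replaces it by two sharp inequalities, one with the sum of the areal radii and the other with the capacity. Each is saturated only by a Reissner-Nordstr\"om exterior.

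Several questions are not settled here. Our counterexamples have $\cR_A<\cR_*$, and we have neither proved nor disproved the upper bound $\cR_A\le\cR_+$ for the total area of multiple outer-minimizing AGPSs. It would be the analogue of the theorem of Ref.~\cite{KWY}. We have also not retained the matter and angular momentum terms of Ref.~\cite{Lee2024}, whose definitions use the IMCF, and we have not treated asymptotically anti-de Sitter slices.

\end{document}
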